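\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\LL{\mathcal L_1(0)}
\def\bn{\boldsymbol n}
\def\bt{\boldsymbol t}
\DeclareMathOperator{\dist}{dist}

\title[Random walks in random scenery via block reversal]{Additive functionals of random walks in random scenery via block reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of P\`ene's moment bounds for the local time of the Kesten--Spitzer process, and of her law of large numbers and central limit theorem for additive functionals of random walks in random scenery. The two key estimates come from one symmetry: reversing the order of the steps inside a block of time. No local limit theorem for the random walk in random scenery is used. The argument removes the loss in the exponent of the moment bound and needs only second moments for the walk and the scenery.
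\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model and earlier results}
Let $(X_k)_{k\ge1}$ and $(\xi_y)_{y\in\ZZ}$ be two independent i.i.d.\ sequences of integers. Suppose that $X_1$ and $\xi_0$ are centered and square integrable, and that the support of each generates $\ZZ$. Put $\sigma_\xi^2=\EE[\xi_0^2]$, $S_n=X_1+\dots+X_n$ and
\[
Z_n=\sum_{k=0}^{n-1}\xi_{S_k}=\sum_{y}\xi_yN_n(y),\qquad N_n(y)=\#\{0\le k<n:S_k=y\}.
\]
The sequence $(\xi_{S_k})_k$ is stationary, and $Z$ is the random walk in random scenery. Let $B$ be the Brownian scaling limit of $S$, so that $\EE[B_1^2]=\EE[X_1^2]$. Let $L_t(x)$ be its occupation density and $\beta$ an independent two-sided standard Brownian motion. By the theorem of Kesten and Spitzer \cite{KS} (see also Borodin \cite{Bo}),
\begin{equation}\label{KS}
\big(n^{-3/4}Z_{\lfloor nt\rfloor}\big)_{t\ge0}\Longrightarrow(\sigma_\xi\Delta_t)_{t\ge0},\qquad \Delta_t=\int_\RR L_t(x)\,d\beta_x,
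\end{equation}
in the functional sense, and $\Delta$ is continuous. The local time of $\Delta$ at $0$ is
\begin{equation}\label{defL}
\LL=\lim_{\varepsilon\to0}\mathcal L^\varepsilon,\qquad \mathcal L^\varepsilon=\int_0^1(2\pi\varepsilon)^{-1/2}e^{-\Delta_t^2/(2\varepsilon)}\,dt.
\end{equation}
The existence of this limit will be reproved in Section~\ref{secmom}.

Castell, Guillotin-Plantard, P\`ene and Schapira proved local limit theorems for $Z$ at one time \cite{CGPS1} and at several times \cite{CGPS2}. The second paper constructs a continuous occupation density of $\Delta$, whose value at $0$ is \eqref{defL}. It also gives the limiting moments of $n^{-1/4}\mathcal N_n(0)$, where $\mathcal N_n(a)=\#\{1\le k\le n:Z_k=a\}$. Building on both papers, P\`ene \cite{P} bounded the growth of the moments of $\LL$ and obtained first and second order limit theorems for $\sum_{k<n}f(Z_k)$. We know of no other proof of her results.

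\subsection{Main results}
The five theorems below are those of \cite{P}, in the same order, with two improvements. In \cite{P}, the upper bound of Theorem~\ref{T1} has $(m!)^{3/2+\eta_0}$ with $\eta_0>0$, and Theorem~\ref{T2} has $k^{1/2+o(1)}$. Also, $X_1$ is assumed there to have moments of all orders, and in Theorem~\ref{T5} $\xi_0$ is assumed to have a moment of order greater than $2$.

\begin{thm}\label{T1}
There are $c,C,C'>0$ such that, for all $m\ge1$,
\[
(cm)^{3m/4}\le\EE[\LL^m]\le\frac{C^m(m!)^{3/2}}{\Gamma(1+m/4)}\le(C'm)^{5m/4}.
\]
\end{thm}

This rests on an estimate for Brownian local time. We write $\|\cdot\|$ and $\dist$ for the norm and the distance of $L^2(\RR)$, and $\mathcal V_k$ for the set of its subspaces of dimension at most $k$.

\begin{thm}\label{T2}
There are $c,C>0$ such that, for all $k\ge0$,
\[
c\sqrt{k+1}\le\sup_{V\in\mathcal V_k}\EE\big[\dist(L_1,V)^{-1}\big]\le C\sqrt{k+1}.
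\]
\end{thm}

Next comes the law of large numbers.

\begin{thm}\label{T3}
If $f:\ZZ\to\RR$ is absolutely summable, then $n^{-1/4}\sum_{k=0}^{n-1}f(Z_k)$ converges to $\sigma_\xi^{-1}\LL\sum_af(a)$, in distribution and in the sense of moments.
\end{thm}

It has an ergodic extension. Let $\tau$ be the shift of $\ZZ^\ZZ$. The invertible map $\widetilde T(x,y,a)=(\tau x,\tau^{x_0}y,a+y_0)$ of $\ZZ^\ZZ\times\ZZ^\ZZ\times\ZZ$ preserves the product $\widetilde\mu$ of $\PP_{X_1}^{\otimes\ZZ}$, $\PP_{\xi_0}^{\otimes\ZZ}$ and the counting measure.

\begin{thm}\label{T4}
If $g\in L^1(\widetilde\mu)$, then $n^{-1/4}\sum_{k=0}^{n-1}g\circ\widetilde T^k$ converges in distribution to $\sigma_\xi^{-1}\LL\int g\,d\widetilde\mu$ under every probability measure absolutely continuous with respect to $\widetilde\mu$.
\end{thm}

The last result is the central limit theorem. Let $d$ be the largest integer such that $\xi_0$ lies almost surely in a single class $\alpha+d\ZZ$. Then $\alpha$ and $d$ are coprime and $Z_k\in k\alpha+d\ZZ$. The characteristic function of $\xi_0$ satisfies $|\varphi_\xi|<1$ on $I\setminus\{0\}$, where $I=[-\pi/d,\pi/d]$.

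\begin{thm}\label{T5}
Suppose that $\sum_a(1+|a|)|f(a)|<\infty$ and $\sum_af(a)=0$. Set $Q(h)=\sum_{a,b}f(a)f(b)\PP(Z_{|h|}=a-b)$. Then the series in $\ell$
\[
\sigma_f^2=\sum_{\ell\in\ZZ}\Big(\sum_{r=0}^{d-1}Q(d\ell+r)\Big)
\]
converges absolutely, and $\sigma_f^2=\lim_{H\to\infty}\sum_{|h|\le H}Q(h)$. All the moments of $n^{-1/8}\sum_{k=0}^{n-1}f(Z_k)$ converge to those of $(\sigma_f^2\LL/\sigma_\xi)^{1/2}\mathcal N$, where $\mathcal N$ is standard Gaussian and independent of $\LL$.

In particular this holds for $n^{-1/8}(\mathcal N_n(a)-\mathcal N_n(0))$, with $Q(h)=2\PP(Z_{|h|}=0)-\PP(Z_{|h|}=a)-\PP(Z_{|h|}=-a)$.
\end{thm}

Here is the idea. Reversing the order of the steps in a block of time preserves the law of the path and moves nothing outside the block. Each block therefore carries a free random sign. For Brownian motion, Chebyshev's inequality in these signs gives Theorem~\ref{T2}. This replaces the Ray--Knight theorem, the Bessel densities and the covering argument of \cite{P}. For the walk, averaging over the signs bounds the characteristic function of $Z_n$ \emph{given the scenery and $S_n$}, at all frequencies (Proposition~\ref{decay}). Because it is conditional, this bound applies to any one of several time intervals, whatever happens in the others. Theorems~\ref{T3} and~\ref{T5} then follow from \eqref{KS} by dominated convergence, with no estimate on discrete Gram determinants and no strong approximation.

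Several ingredients are borrowed. The exchange of upward and downward peaks, used in \cite{CGPS1} for high frequencies, is a special block reversal. The passage from Theorem~\ref{T2} to Theorem~\ref{T1} and the ergodic argument for Theorem~\ref{T4} are those of \cite{P}. Also taken from \cite{P} are the ideas of grouping $d$ consecutive times, of treating coinciding sites separately, and of resampling the steps in short windows. Estimating the distance from a random sign vector to a subspace through its second moment is familiar in random matrix theory \cite{TV}. The pairing of times in Section~\ref{secclt} is the usual one in the method of moments; see \cite{HNX,PT,P}.

Besides \eqref{KS} and Donsker's theorem, we use the following classical facts. First, $\EE[\sup_xL_1(x)]<\infty$ \cite[Chapter XI]{RY}. Second \cite[Section 7]{S},
\begin{equation}\label{walk}
\sup_y\PP(S_k=y)\le C(1+k)^{-1/2},\qquad |1-\EE[e^{ixX_1}]|\ge cx^2\quad(|x|\le\pi).
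\end{equation}
Hence $\EE\sum_yN_n(y)^3\le6n\big(\sum_{k<n}\PP(S_k=0)\big)^2\le Cn^2$, so that
\begin{equation}\label{max}
n^{-3/4}\max_yN_n(y)\to0\quad\text{in probability}.
\end{equation}
Third, a law on $[0,\infty)$ whose moments satisfy $\sum_m\mu_m^{-1/(2m)}=\infty$ is determined by them among laws on $[0,\infty)$ (Carleman). Two results of ergodic theory, needed only for Theorem~\ref{T4}, are stated in its proof. The constants $c,C>0$ may change from line to line. From Section~\ref{seclln} on, they may depend on $f$ and on the order of the moment under study.

Section~\ref{secmom} contains the proofs of Theorems~\ref{T1} and~\ref{T2}, Section~\ref{seclln} those of Theorems~\ref{T3} and~\ref{T4}, and Section~\ref{secclt} that of Theorem~\ref{T5}. One coupling lemma is proved in the appendix.

\section{Bounds for moments: Proof of Theorems~\ref{T1} and~\ref{T2}}\label{secmom}

\begin{lem}\label{ball}
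There is $C>0$ such that $\PP(\dist(L_1,V)<\varepsilon)\le C(k+1)\varepsilon^2$ for all $k\ge0$, $V\in\mathcal V_k$ and $\varepsilon>0$.
\end{lem}

\begin{proof}
To reverse $B$ on $[s,t]$ is to replace $B_r$ by $B_s+B_t-B_{s+t-r}$ for $r\in[s,t]$. This preserves the law of $B$. Fix $n\ge1$ and cut $[0,1]$ into $n$ equal blocks. Reversing the $j$-th block turns its occupation density $\lambda_j=L_{j/n}-L_{(j-1)/n}$ into $\lambda_j^*(x)=\lambda_j(B_{(j-1)/n}+B_{j/n}-x)$ and leaves the others unchanged. Put
\[
v_j=\frac{\lambda_j+\lambda_j^*}2,\qquad w_j=\frac{\lambda_j-\lambda_j^*}2,\qquad v=\sum_{j=1}^nv_j,\qquad H=\sup_xv(x).
\]
For every choice of signs $\epsilon_j$, the function $v+\sum_j\epsilon_jw_j$ has the law of $L_1$. In particular $v$ is the average of two copies of $L_1$, so $\EE[H]\le C$. Since $|w_j|\le v_j$ and $\int v_j=1/n$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{bessel}
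\sum_j\langle w_j,g\rangle^2\le\frac1n\sum_j\int g^2v_j\le\frac Hn\|g\|^2\qquad\text{for all }g\in L^2(\RR).
\end{equation}

By scaling, the variables $n^{3/2}\|w_j\|^2$ are i.i.d.\ with a law that does not depend on $n$. They are almost surely positive, because for $n=1$ we have $\int xw_1(x)\,dx=\int_0^1B_s\,ds-B_1/2\ne0$. Define $b>0$ by $8b=\EE[\min(1,n^{3/2}\|w_1\|^2)]$. By Chebyshev's inequality, $\sum_j\|w_j\|^2\ge4b/\sqrt n$ with probability at least $1-C/n$.

Let $u$ and $u_j$ be the orthogonal projections of $v$ and $w_j$ on $V^\perp$, and let $T=\sum_j\|u_j\|^2$. Summing \eqref{bessel} over an orthonormal basis of $V$ gives $T\ge\sum_j\|w_j\|^2-kH/n$. By Markov's inequality,
\begin{equation}\label{trace}
\PP(T<2b/\sqrt n)\le C/n+\PP(kH>2b\sqrt n)\le C(k+1)/\sqrt n.
\end{equation}

Now let the signs be i.i.d., uniform and independent of $B$. Then $D=\|u+\sum_j\epsilon_ju_j\|^2$ has the law of $\dist(L_1,V)^2$. Given $B$, its mean is $\mu=\|u\|^2+T$ and its variance is
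\[
4\sum_j\langle u_j,u\rangle^2+4\sum_{j<j'}\langle u_j,u_{j'}\rangle^2\le\frac{4H}n\,\mu.
\]
Here we used \eqref{bessel} and the equality $\langle u_j,g\rangle=\langle w_j,g\rangle$ for $g\in V^\perp$. So, on $\{T\ge2b/\sqrt n\}$,
\[
\PP(D<b/\sqrt n\mid B)\le\PP(D<\mu/2\mid B)\le\frac{16H}{n\mu}\le\frac{8H}{b\sqrt n}.
\]
With \eqref{trace}, this yields $\PP(D<b/\sqrt n)\le C(k+1)/\sqrt n$. If $\varepsilon^2\le b$, take $n=\lfloor b^2\varepsilon^{-4}\rfloor$. Otherwise the lemma is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemma~\ref{ball},
\[
\EE[\dist(L_1,V)^{-1}]\le\int_0^\infty\min\big(1,C(k+1)x^{-2}\big)\,dx=2\sqrt{C(k+1)}.
\]
For the lower bound we may assume $k\ge1$. Let $V\in\mathcal V_k$ consist of the real trigonometric polynomials of degree less than $k/2$, multiplied by $\mathbf 1_{[-\pi,\pi]}$. The event $G=\{\sup_{[0,1]}|B|\le\pi\}$ has positive probability, and Parseval's identity gives
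\[
\EE[\dist(L_1,V)^2\mathbf 1_G]\le\frac1{2\pi}\sum_{|j|\ge k/2}\EE\Big|\int_0^1e^{ijB_s}ds\Big|^2\le\sum_{|j|\ge k/2}\frac C{j^2}\le\frac Ck.
\]
By Markov's inequality, $\dist(L_1,V)^2\le C'/k$ with probability at least $\PP(G)/2$.
\end{proof}

For $0=t_0<t_1<\dots<t_m$, let $\mathcal D_{\bt}$ be the Gram matrix of $L_{t_1},\dots,L_{t_m}$. Given $B$, the vector $(\Delta_{t_j})_j$ is centered Gaussian with covariance $\mathcal D_{\bt}$. Writing $\chi_{\bt}$ for the characteristic function of $(\Delta_{t_j}-\Delta_{t_{j-1}})_j$, we get from Tonelli's theorem
\begin{equation}\label{p}
p(\bt):=(2\pi)^{-m}\int_{\RR^m}\chi_{\bt}(x)\,dx=(2\pi)^{-m/2}\,\EE[(\det\mathcal D_{\bt})^{-1/2}].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
We have
\[
(\det\mathcal D_{\bt})^{1/2}=\prod_{j=1}^m\dist\big(L_{t_j}-L_{t_{j-1}},\operatorname{span}(L_{t_1},\dots,L_{t_{j-1}})\big).
\]
Condition on $(B_s)_{s\le t_{j-1}}$. By the Markov property and scaling, the $j$-th factor is then distributed as $(t_j-t_{j-1})^{3/4}\dist(L_1,V)$ for a fixed $V\in\mathcal V_{j-1}$. Since $0<\EE[\|L_1\|^{-1}]\le\EE[\dist(L_1,V)^{-1}]\le C\sqrt j$, successive conditioning gives
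\begin{equation}\label{pbound}
c^m\le p(\bt)\prod_{j=1}^m(t_j-t_{j-1})^{3/4}\le C^m\sqrt{m!}.
\end{equation}
On the simplex $\Sigma_m=\{0<t_1<\dots<t_m<1\}$, Dirichlet's integral reads
\begin{equation}\label{dir}
\int_{\Sigma_m}\prod_j(t_j-t_{j-1})^{-3/4}\,d\bt=\frac{\Gamma(1/4)^m}{\Gamma(1+m/4)}.
\end{equation}
Thus $p$ is integrable on $\Sigma_m$. As $\varepsilon_1,\dots,\varepsilon_m\to0$, dominated convergence gives
\[
\EE\prod_{j=1}^m\mathcal L^{\varepsilon_j}=\frac{m!}{(2\pi)^{m/2}}\int_{\Sigma_m}\EE\big[\det(\mathcal D_{\bt}+\operatorname{diag}(\varepsilon_j))^{-1/2}\big]\,d\bt\longrightarrow m!\int_{\Sigma_m}p.
\]
So $\mathcal L^\varepsilon$ is Cauchy in $L^2$ and bounded in every $L^m$. The limit \eqref{defL} therefore exists in every $L^m$, and
\begin{equation}\label{momL}
\EE[\LL^m]=m!\int_{\Sigma_m}p(\bt)\,d\bt.
\end{equation}
We conclude with \eqref{pbound}, \eqref{dir} and Stirling's formula.
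\end{proof}

\section{Law of large numbers: Proof of Theorems~\ref{T3} and~\ref{T4}}\label{seclln}

We begin with the key estimate for the walk.

\begin{prop}\label{decay}
For all $n\ge0$ and $\theta\in I$,
\[
\rho_n(\theta):=\EE\Big|\EE\big[e^{i\theta Z_n}\,\big|\,\xi,S_n\big]\Big|\le C\exp\big(-c|n^{3/4}\theta|^{4/9}\big).
\]
\end{prop}

\begin{proof}
We may assume $\theta\ne0$.

\emph{One block.} Reversing the order of $X_1,\dots,X_\ell$ changes $N_\ell$ into some $N_\ell^*$ with the same law, and $Z_\ell$ into $Z_\ell-Y$, where
\[
Y=\sum_{r=1}^{\ell-1}(\xi_{S_r}-\xi_{S_\ell-S_r})=\sum_yw(y)\xi_y,\qquad w=N_\ell-N_\ell^*.
\]
We claim that there are $c_0>0$, independent of $\theta$, and $\ell=\ell(\theta)\le C|\theta|^{-4/3}$ such that
\begin{equation}\label{one}
\EE[\cos\theta Y]\le1-c_0.
\end{equation}
First let $\theta\to0$ with $\ell=\lceil|\theta|^{-4/3}\rceil$. By \eqref{max}, $\max_y|\theta w(y)|\to0$ in probability. Since $|\varphi_\xi(u)|\le e^{-cu^2}$ near $0$,
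\[
\EE[\cos\theta Y]\le\EE\prod_y|\varphi_\xi(\theta w(y))|\le\EE\exp\Big(-c\,\ell^{-3/2}\sum_yw(y)^2\Big)+o(1).
\]
The function $w$ vanishes outside $[-2R,2R]$, where $R=\max_{r\le\ell}|S_r|$, and $\sum_yyw(y)=\sum_{r=1}^{\ell-1}(2S_r-S_\ell)$. By the Cauchy--Schwarz inequality and Donsker's theorem (with $0/0=0$),
\[
\ell^{-3/2}\sum_yw(y)^2\ge\frac{\big(\sum_yyw(y)\big)^2}{16\,\ell^{3/2}R^3}\Longrightarrow\frac{\big(2\int_0^1B_s\,ds-B_1\big)^2}{16\sup_{[0,1]}|B|^3}.
\]
The limit is almost surely positive, so \eqref{one} holds for $|\theta|$ below some $\theta_0>0$. For $\theta_0\le|\theta|\le\pi/d$ take $\ell=2$. Then $Y=\xi_{X_1}-\xi_{X_2}$, and $1-\EE[\cos\theta Y]=\PP(X_1\ne X_2)(1-|\varphi_\xi(\theta)|^2)$ is bounded away from $0$. This proves the claim.

It follows that $\EE|\cos(\theta Y/2)|\le(1-c_0/2)^{1/2}\le1-c_0/4$. By Kolmogorov's inequality, there is a constant $K$ with $\PP(R>K\sqrt\ell)\le c_0/8$. Let $g=|\cos(\theta Y/2)|$ if $R\le K\sqrt\ell$, and $g=1$ otherwise. Then $\EE[g]\le1-c_0/8$, and $g$ depends only on $X_1,\dots,X_\ell$ and $(\xi_y)_{|y|\le K\sqrt\ell}$.

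\emph{Many blocks.} Take integers $q\ge1$ and $t\ge2\ell$ with $qt\le n$. For $0\le j<q$, define $Y_j$ and $g_j$ like $Y$ and $g$, from the block of steps $X_{jt+1},\dots,X_{jt+\ell}$ and the scenery $\xi_{S_{jt}+\cdot}$. Reversing any set of these blocks preserves the law of $(X,\xi)$, fixes $\xi$ and $S_n$, and subtracts the corresponding $Y_j$ from $Z_n$. Averaging over all the sets, we obtain
\[
\rho_n(\theta)=\EE\Big|\EE\Big[e^{i\theta Z_n}\prod_{j<q}\frac{1+e^{-i\theta Y_j}}2\,\Big|\,\xi,S_n\Big]\Big|\le\EE\prod_{j<q}g_j.
\]
Let $J_j=[S_{jt}-K\sqrt\ell,S_{jt}+K\sqrt\ell]$. For $j\ge1$, let $\mathcal F_j$ be generated by the walk up to time $(j-1)t+\ell$ and by the scenery in $J_0\cup\dots\cup J_{j-1}$. It determines $g_0,\dots,g_{j-1}$. Given $\mathcal F_j$, the probability that $J_j$ meets this union is at most $C_1q\sqrt{\ell/t}$, by \eqref{walk}. Condition also on the walk up to time $jt$. If $J_j$ misses the union, its scenery is still i.i.d., so $g_j$ has the law of $g$.

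Fix an integer $C_2\ge\max(2,4C_1^2)$ and choose $q=\lfloor(n/(C_2\ell))^{1/3}\rfloor$ and $t=C_2q^2\ell$. Then $C_1q\sqrt{\ell/t}\le1/2$, so $\EE[g_j\mid\mathcal F_j]\le1-c_0/16$. Hence $\rho_n(\theta)\le(1-c_0/16)^q$, which is also true if $q=0$. Finally, $q\ge c|n^{3/4}\theta|^{4/9}-1$.
\end{proof}

We now write a formula for the moments, which will serve for Theorem~\ref{T5} too. Let $f$ be absolutely summable. Adding or removing a bounded number of terms changes $\sum_kf(Z_k)$ by a bounded amount. In both theorems it is therefore enough to consider
\[
U_n=\sum_{k<dn}f(Z_k)=\sum_{k<n}F_k,\qquad F_k=\sum_{r=0}^{d-1}f(Z_{dk+r}).
\]
Since $Z_{dk}\in d\ZZ$, we have
\begin{equation}\label{inv}
F_k=\frac d{2\pi}\int_I\widehat F_k(u)e^{iuZ_{dk}}\,du,\qquad\widehat F_k(u)=\sum_{a\in d\ZZ}\sum_{r=0}^{d-1}e^{-iua}f(a+Z_{dk+r}-Z_{dk}).
\end{equation}
The random function $\widehat F_k$ is continuous and $2\pi/d$-periodic. It depends only on $(\xi_{S_{dk+r}})_{0\le r<d}$, so its law does not depend on $k$. Because $\alpha$ and $d$ are coprime, $a+Z_{dk+r}-Z_{dk}$ takes each integer value exactly once in the double sum. Hence
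\begin{equation}\label{hat}
|\widehat F_k|\le\sum_a|f(a)|,\qquad\widehat F_k(0)=\sum_af(a).
\end{equation}

Fix $M\ge1$. For nonnegative integers $\bn=(n_1,\dots,n_M)$, put $k_j=n_1+\dots+n_j$, $k_0=0$ and $\bar n_j=1+n_j$. Let $\nu_n(\bn)\le M!$ be the number of distinct rearrangements of $(k_1,\dots,k_M)$ if $k_M<n$, and $0$ otherwise. Then
\begin{equation}\label{sum}
\EE[U_n^M]=\sum_{\bn}\nu_n(\bn)A(\bn),\qquad A(\bn):=\EE\prod_{j=1}^MF_{k_j}=\Big(\frac d{2\pi}\Big)^M\int_{I^M}\Phi_{\bn}(\theta)\,d\theta,
\end{equation}
where, with $\theta_{M+1}=0$,
\[
\Phi_{\bn}(\theta)=\EE\Big[\Pi_{\bn}(\theta)\prod_{j=1}^Me^{i\theta_j(Z_{dk_j}-Z_{dk_{j-1}})}\Big],\qquad\Pi_{\bn}(\theta)=\prod_{j=1}^M\widehat F_{k_j}(\theta_j-\theta_{j+1}).
\]
This is \eqref{inv} after the change of variables $u_j=\theta_j-\theta_{j+1}$ on the torus $(\RR/\frac{2\pi}d\ZZ)^M$. Below, $\|\cdot\|_p$ is the norm of $L^p(\PP)$.

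\begin{lem}\label{dom}
For all $\bn$ and all $\theta\in I^M$,
\[
|\Phi_{\bn}(\theta)|\le C\|\Pi_{\bn}(\theta)\|_{3/2}\exp\Big(-c\sum_j|\bar n_j^{3/4}\theta_j|^{4/9}\Big).
\]
In particular, $|A(\bn)|\le C\prod_j\bar n_j^{-3/4}$.
\end{lem}

\begin{proof}
It suffices to prove the bound with a single index $j$ in the exponential, and then to take the geometric mean over $j$. If $n_j\le1$, this is trivial because $I$ is bounded. Otherwise let $s=d(k_{j-1}+1)$ and $t=dk_j$, so that $t-s\ge\bar n_j/3$. Condition on $\xi$, $(S_r)_{r\le s}$ and $(S_r)_{r\ge t}$. This determines everything inside the expectation defining $\Phi_{\bn}$ except the factor $e^{i\theta_j(Z_t-Z_s)}$. Let $\Psi$ be the conditional expectation of this factor. By the Markov property and the shift invariance of the scenery, $\EE|\Psi|=\rho_{t-s}(\theta_j)$. Since $|\Psi|\le1$, H\"older's inequality gives
\[
|\Phi_{\bn}|\le\|\Pi_{\bn}\|_{3/2}\|\Psi\|_3\le\|\Pi_{\bn}\|_{3/2}\,\rho_{t-s}(\theta_j)^{1/3},
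\]
and Proposition~\ref{decay} applies. The bound on $A$ follows from \eqref{hat} by integration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $s\in(0,1)^M$, $t_j=s_1+\dots+s_j$, $n_j=\lfloor ns_j\rfloor$ and $\theta=(dn)^{-3/4}x$. Write $\bar f=\sum_af(a)$. By \eqref{hat}, $\Pi_{\bn}(\theta)\to\bar f^M$ in $L^1$ for fixed $x$. So \eqref{KS} gives $\Phi_{\bn}(\theta)\to\bar f^M\chi_{\bt}(\sigma_\xi x)$. By Lemma~\ref{dom} we may integrate in $x$, and by \eqref{p},
\[
(dn)^{3M/4}A(\bn)\longrightarrow(d\bar f/\sigma_\xi)^Mp(\bt).
\]
By the same lemma, the left side is at most $C\prod_js_j^{-3/4}$ in absolute value. Hence, by dominated convergence and \eqref{momL},
\[
\frac{\EE[U_n^M]}{(dn)^{M/4}}=d^{-M}\int_{(0,1)^M}\nu_n(\bn)(dn)^{3M/4}A(\bn)\,ds\longrightarrow(\bar f/\sigma_\xi)^M\,\EE[\LL^M].
\]
For $f=\mathbf 1_{\{0\}}$ the variables are nonnegative, and Carleman's condition holds by Theorem~\ref{T1}, since $\sum_mm^{-5/8}=\infty$. So they converge in distribution. For general $f$, the contribution of $f-\bar f\mathbf 1_{\{0\}}$ tends to $0$ in $L^2$, by the case $M=2$.
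\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
The map $\widetilde T$ is conservative. Otherwise some set $W$ of positive measure in a level $\{a=a_0\}$ would have disjoint images $\widetilde T^kW$. By \eqref{KS}, for $K$ large, each of the first $n$ images has at least half its measure in $\{|a-a_0|\le Kn^{3/4}\}$. This is impossible for large $n$.

For ergodicity we follow \cite{P}. Fix $g_0>0$ of integral $1$, depending only on $a$, and let $\mathcal I$ be the invariant $\sigma$-algebra. Hopf's ratio theorem \cite[Section 2.2]{A} states that, for $g\in L^1(\widetilde\mu)$ and for both signs,
\[
\frac{\sum_{k<n}g\circ\widetilde T^{\pm k}}{\sum_{k<n}g_0\circ\widetilde T^{\pm k}}\longrightarrow h:=\EE_{g_0\widetilde\mu}[g/g_0\mid\mathcal I]\quad\text{a.e.},
\]
and the denominators diverge. Suppose that $g$ involves only finitely many coordinates of $x$. Then one limit does not depend on $(x_k)_{k<0}$ and the other does not depend on $(x_k)_{k\ge0}$, so $h=h(y,a)$. By invariance, $h(y,a)=h(\tau^zy,a+y_0)$ for each $z$ in the support of $X_1$. Comparing two such values $z\ne z'$, we see that each $h(\cdot,a)$ is invariant under the ergodic map $\tau^{z-z'}$. Thus $h=h(a)=h(a+y_0)$, and $h$ is constant since the support of $\xi_0$ generates $\ZZ$. By density, $h=\int g\,d\widetilde\mu$ for every $g\in L^1(\widetilde\mu)$.

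Comparing $g$ with $\mathbf 1_{\{a=0\}}$ and using Theorem~\ref{T3}, we get the convergence of $R_n=n^{-1/4}\sum_{k<n}g\circ\widetilde T^k$ under the restriction of $\widetilde\mu$ to $\{a=0\}$. By \cite[Theorem 1]{Z}, if $\widetilde T$ is ergodic and $R_n\circ\widetilde T-R_n\to0$ in measure, then convergence in distribution under one absolutely continuous probability implies it under all of them. Here $R_n\circ\widetilde T-R_n\to0$ in $L^1(\widetilde\mu)$.
\end{proof}

\section{Central limit theorem: Proof of Theorem~\ref{T5}}\label{secclt}

In this section $f$ satisfies the assumptions of Theorem~\ref{T5}. Then $\widehat F_k(0)=0$. Using $|e^{-iua}-1|\le|ua|$ in \eqref{inv}, we get
\begin{equation}\label{lip}
|\widehat F_k(u)|\le C|u|\Big(1+\sum_{r=0}^{d-1}|\xi_{S_{dk+r}}|\Big).
\end{equation}
We need three lemmas. The first shows that each time $k_j$ gains a factor from one of its two adjacent gaps.

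\begin{lem}\label{gain}
With $\bar n_{M+1}=\infty$, we have $|A(\bn)|\le C\prod_{j=1}^M\bar n_j^{-3/4}\big(\bar n_j^{-1/3}+\bar n_{j+1}^{-1/3}\big)$.
\end{lem}

\begin{proof}
Let $\Lambda_j=\{S_{dk_j+r}:0\le r<d\}$. Let $\mathcal H_j$ be generated by $(S_r)_{r<dk_j+d}$ and by the scenery on $\Lambda_1\cup\dots\cup\Lambda_j$, with $\mathcal H_0$ trivial. It determines $\widehat F_{k_1},\dots,\widehat F_{k_j}$. Given $\mathcal H_{j-1}$, the probability that $\Lambda_j$ meets $\Lambda_1\cup\dots\cup\Lambda_{j-1}$ is at most $C\bar n_j^{-1/2}$, by \eqref{walk}. On this event we use \eqref{hat}. On its complement we use \eqref{lip}, noting that given $\mathcal H_{j-1}$ and the whole walk, the scenery on $\Lambda_j$ still has its original law. Thus
\[
\EE\big[|\widehat F_{k_j}(u)|^{3/2}\,\big|\,\mathcal H_{j-1}\big]\le C\big(|u|^{3/2}+\bar n_j^{-1/2}\big).
\]
Put $x_j=\bar n_j^{3/4}\theta_j$ and $x_{M+1}=0$. Successive conditioning gives
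\[
\|\Pi_{\bn}(\theta)\|_{3/2}\le C\prod_j\big(|\theta_j|+|\theta_{j+1}|+\bar n_j^{-1/3}\big)\le C\prod_j\big(\bar n_j^{-1/3}+\bar n_{j+1}^{-1/3}\big)(1+|x_j|+|x_{j+1}|).
\]
Insert this in Lemma~\ref{dom} and integrate.
\end{proof}

The second lemma identifies the variance. For $\ell\ge0$, set
\[
\gamma_\ell=\frac d{2\pi}\int_I\EE\big[\widehat F_0(-v)\widehat F_\ell(v)e^{ivZ_{d\ell}}\big]\,dv.
\]

\begin{lem}\label{var}
The series defining $\sigma_f^2$ converges absolutely, and
\[
\sigma_f^2=\lim_{H\to\infty}\sum_{|h|\le H}Q(h)=\lim_{K\to\infty}\Big(\gamma_0+2\sum_{\ell=1}^K\gamma_\ell\Big).
\]
\end{lem}

\begin{proof}
Let $b\in\ZZ$ and $h\ge0$. As in \eqref{inv},
\[
\sum_{r=0}^{d-1}f(b+Z_{h+r})=\frac d{2\pi}\int_IG(u)e^{iu(b+Z_h)}du,\quad G(u)=\sum_{a\in b+h\alpha+d\ZZ}\ \sum_{r=0}^{d-1}e^{-iua}f(a+Z_{h+r}-Z_h).
\]
As in \eqref{lip}, $\|G(u)\|_{3/2}\le C|u|$, uniformly in $b$ and $h$. Conditioning on $\xi$ and $(S_r)_{r\ge h}$, which determine $G$, we get
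\[
\Big|\sum_{r=0}^{d-1}\EE f(b+Z_{h+r})\Big|\le C\int_I|u|\,\rho_h(u)^{1/3}du\le C(1+h)^{-3/2}.
\]
Since $Q(h)=\sum_bf(b)\EE f(b+Z_h)$, this gives $|\sum_{r<d}Q(h+r)|\le C(1+h)^{-3/2}$. As $Q$ is even, absolute convergence follows.

For $0\le r<d$ and $h\ge0$, let $Q_r(h)=\sum_{b\in r\alpha+d\ZZ}f(b)\EE f(b+Z_h)$, so that $Q=\sum_rQ_r$. Fourier inversion gives $\sup_a\PP(Z_h=a)\le\frac d{2\pi}\int_I\rho_h\to0$. Hence $Q_r(h)\to0$ as $h\to\infty$, and the first equality follows. For the second, integrating in $v$ gives
\[
\gamma_\ell=\sum_{r,r'=0}^{d-1}\ \sum_{a\in d\ZZ}\EE\big[f(a+Z_r)f(a+Z_{d\ell+r'})\big].
\]
By stationarity, the inner sum is $Q_r(d\ell+r'-r)$ whenever $d\ell+r'\ge r$. For $\ell=0$ it is symmetric in $r,r'$. Therefore
\[
\gamma_0+2\sum_{\ell=1}^K\gamma_\ell=\sum_{r=0}^{d-1}\Big(Q_r(0)+2\sum_{h=1}^{dK+d-1-r}Q_r(h)\Big)=\sum_{|h|\le dK}Q(h)+o(1).\qedhere
\]
\end{proof}

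The third lemma, proved in the appendix, says that short windows of time become independent of each other and of the large scale motion.

\begin{lem}\label{ind}
Fix $\ell\ge1$ and $0<t_1<\dots<t_m$, and let $h_j=h_j(n)$ be integers with $h_j/n\to t_j$. The vector $n^{-3/4}(Z_{h_j})_{j\le m}$ and the $m$ windows $(\xi_{S_{h_j+r}})_{0\le r<\ell}$ converge jointly in distribution to $\sigma_\xi(\Delta_{t_j})_{j\le m}$ and $m$ copies of $(\xi_{S_r})_{0\le r<\ell}$, these $m+1$ limits being independent.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{T5}]
Expand the product in Lemma~\ref{gain}. In a nonzero term, each factor $j<M$ selects the index $j$ or $j+1$, and the last factor selects $M$. So the set $J$ of unselected indices lies in $\{1,\dots,M-1\}$ and contains no two consecutive integers. Summing over such sets,
\begin{equation}\label{J}
|A(\bn)|\le C\sum_J\prod_{j\in J}\bar n_j^{-3/4}\prod_{j\notin J}\bar n_j^{-13/12}.
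\end{equation}
The term indexed by $J$ contributes $O(n^{\#J/4})$ to the sum \eqref{sum}. We have $\#J<M/2$, unless $M$ is even and $J=\{1,3,\dots,M-1\}$. In particular $\EE[U_n^M]=o(n^{M/8})$ for odd $M$.

Let $M=2m$ and fix $K\ge1$. By \eqref{J}, the $\bn$ with some $n_{2j}>K$ contribute to \eqref{sum} at most
\begin{equation}\label{tail}
C\big(K^{-1/12}+n^{-1/4}\big)n^{m/4}.
\end{equation}
For the others, fix the even gaps $n_{2j}=\ell_j\le K$. Let $s\in(0,1)^m$, $t_j=s_1+\dots+s_j$, and
\[
n_{2j-1}=\lfloor ns_j\rfloor,\qquad\theta_{2j-1}=(dn)^{-3/4}x_j,\qquad\theta_{2j}=v_j.
\]
Up to an error tending to $0$ in $L^1$, the variable inside the expectation defining $\Phi_{\bn}(\theta)$ is
\[
\prod_{j=1}^me^{ix_j(dn)^{-3/4}(Z_{h_j}-Z_{h_{j-1}})}\ \prod_{j=1}^m\widehat F_{k_{2j-1}}(-v_j)\,\widehat F_{k_{2j-1}+\ell_j}(v_j)\,e^{iv_j(Z_{h_j+d\ell_j}-Z_{h_j})},
\]
where $h_j=dk_{2j-1}$ and $h_0=0$. Indeed, $\widehat F_k$ is bounded and continuous with a fixed law, and $Z_{h_j+d\ell_j}-Z_{h_j}$ has a fixed law. The $j$-th factor of the second product is a bounded function of the window of length $d(K+1)$ starting at $h_j$. Lemma~\ref{ind}, with $dn$ in place of $n$, gives
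\[
\Phi_{\bn}(\theta)\longrightarrow\chi_{\bt}(\sigma_\xi x)\prod_{j=1}^m\EE\big[\widehat F_0(-v_j)\widehat F_{\ell_j}(v_j)e^{iv_jZ_{d\ell_j}}\big].
\]
By Lemma~\ref{dom} we may integrate in $(x,v)$, so that
\[
(dn)^{3m/4}A(\bn)\longrightarrow(d/\sigma_\xi)^mp(\bt)\prod_j\gamma_{\ell_j},
\]
and the left side is dominated by $C\prod_js_j^{-3/4}$. For large $n$, $\nu_n(\bn)$ equals $(2m)!\,2^{-\#\{j:\ell_j=0\}}$ if $t_m<1$, and $0$ if $t_m>1$. We integrate in $s$ as in the proof of Theorem~\ref{T3}, sum over the $\ell_j\le K$ and use \eqref{momL}. The contribution of these $\bn$ to $(dn)^{-m/4}\EE[U_n^{2m}]$ then tends to
\[
\frac{(2m)!}{2^mm!}\,\sigma_\xi^{-m}\Big(\gamma_0+2\sum_{\ell=1}^K\gamma_\ell\Big)^m\EE[\LL^m].
\]
Let $K\to\infty$. By \eqref{tail} and Lemma~\ref{var},
\[
\lim_{n\to\infty}(dn)^{-m/4}\,\EE[U_n^{2m}]=\EE[\mathcal N^{2m}]\,(\sigma_f^2/\sigma_\xi)^m\,\EE[\LL^m].
\]
The case $m=1$ shows that $\sigma_f^2\ge0$. The last assertion of the theorem is the case $f=\mathbf 1_{\{a\}}-\mathbf 1_{\{0\}}$.
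\end{proof}

\appendix
\section{Proof of the coupling lemma for Theorem~\ref{T5}}

\begin{proof}[Proof of Lemma~\ref{ind}]
Summing geometric series and using \eqref{walk}, we get
\[
\EE\Big|\sum_{r<k}e^{ixS_r}\Big|^2\le k+\frac{4k}{|1-\EE[e^{ixX_1}]|}\le\frac{Ck}{x^2}\qquad(0<|x|\le\pi).
\]
So, by Parseval's identity, for $z\in\ZZ$,
\begin{equation}\label{shift}
\EE\sum_y\big(N_k(y+z)-N_k(y)\big)^2=\frac1{2\pi}\int_{-\pi}^\pi|e^{izx}-1|^2\,\EE\Big|\sum_{r<k}e^{ixS_r}\Big|^2dx\le Ckz^2.
\end{equation}

Take independent copies $(X^j,\xi^j)$, $0\le j\le m$, of the model, with associated processes $S^j$ and $Z^j$. Let $n$ be so large that $h_{j+1}>h_j+\ell$ for all $j<m$. Build $X$ from $X^0$ by replacing $X^0_{h_j+r}$ with $X^j_r$, for $1\le j\le m$ and $1\le r\le\ell$. Then build $\xi$ from $\xi^0$ by placing the value $\xi^j_y$ at the site $S_{h_j}+y$, for $y\in\{S^j_0,\dots,S^j_{\ell-1}\}$. If several $j$ claim the same site, use the smallest.

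Given all the steps, distinct sites receive distinct members of an i.i.d.\ family. So $(X,\xi)$ has the law of the model. By \eqref{walk}, a conflict has probability $O(n^{-1/2})$. If there is none, the $j$-th window is $(\xi^j_{S^j_r})_{r<\ell}$. These $m$ vectors and $Z^0$ are independent. By \eqref{KS}, it remains to show that $n^{-3/4}(Z_{h_j}-Z^0_{h_j})\to0$ in probability.

First replace $\xi$ by $\xi^0$, keeping the walk $S$. Given all the steps, the change in $Z_{h_j}$ is centered with variance at most $2\sigma_\xi^2m\ell\max_yN_{h_m}(y)^2$. It is negligible by \eqref{max}.

Next replace $S$ by $S^0$. The windows account for at most $m\ell$ terms, each bounded in $L^2$. Before time $h_1$ the two walks agree. On a stretch $[h_j+\ell,h_{j+1})$ they differ by a translation $z$, which has bounded second moment and is independent of the steps in that stretch. By \eqref{shift}, the stretch changes the sum by a variable with second moment $O(n)=o(n^{3/2})$.
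\end{proof}

\begin{thebibliography}{99}
\bibitem{A} J. Aaronson, \emph{An introduction to infinite ergodic theory}, Amer. Math. Soc., 1997.
\bibitem{Bo} A. N. Borodin, A limit theorem for sums of independent random variables defined on a recurrent random walk, \emph{Dokl. Akad. Nauk SSSR} 246 (1979).
\bibitem{CGPS1} F. Castell, N. Guillotin-Plantard, F. P\`ene and B. Schapira, A local limit theorem for random walks in random scenery and on randomly oriented lattices, \emph{Ann. Probab.} 39 (2011); arXiv:1002.1878.
\bibitem{CGPS2} F. Castell, N. Guillotin-Plantard, F. P\`ene and B. Schapira, On the local time of random processes in random scenery, \emph{Ann. Probab.} 42 (2014); arXiv:1202.3251.
\bibitem{HNX} Y. Hu, D. Nualart and F. Xu, Central limit theorem for an additive functional of the fractional Brownian motion, \emph{Ann. Probab.} 42 (2014).
\bibitem{KS} H. Kesten and F. Spitzer, A limit theorem related to a new class of self-similar processes, \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979).
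\bibitem{P} F. P\`ene, Limit theorems for additive functionals of random walks in random scenery, \emph{Electron. J. Probab.} 26 (2021), 1--46; arXiv:2101.00890.
\bibitem{PT} F. P\`ene and D. Thomine, Potential kernel, hitting probabilities and distributional asymptotics, \emph{Ergodic Theory Dynam. Systems} 40 (2020); arXiv:1702.06625.
\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous martingales and Brownian motion}, 3rd ed., Springer, 1999.
\bibitem{S} F. Spitzer, \emph{Principles of random walk}, 2nd ed., Springer, 1976.
\bibitem{TV} T. Tao and V. Vu, On random $\pm1$ matrices: singularity and determinant, \emph{Random Structures Algorithms} 28 (2006).
\bibitem{Z} R. Zweim\"uller, Mixing limit theorems for ergodic transformations, \emph{J. Theoret. Probab.} 20 (2007).
\end{thebibliography}

\end{document}
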